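\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}

\title[Mixed Hodge structures on homotopy groups]{Realizing mixed Hodge structures on the homotopy groups of projective manifolds}
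\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to a Tate twist, every real mixed Hodge structure embeds in the dual of a homotopy group of a simply connected projective manifold. Over $\Q$, the same holds for the cohomology of every pair of quasi-projective varieties. The manifolds are blow-ups of products of projective spaces along a smooth centre. We deduce that such manifolds carry non-trivial Aeppli--Bott--Chern--Massey products of every length.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Deligne--Griffiths--Morgan--Sullivan \cite{DGMS75}, the rational homotopy groups of a simply connected projective manifold can be computed from its cohomology ring. Morgan \cite{Mo78} showed that these groups carry mixed Hodge structures. Formality determines their weight-graded pieces, but it does not say how the pieces are glued together.

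Carlson--Clemens--Morgan \cite{CCM81} discovered that the gluing can be non-trivial, by finding Abel--Jacobi invariants in $\pi_3$. These link consecutive weights and are invisible over $\R$. Tools suited to the real theory came much later. Milivojevi\'c--Stelzig \cite{MS24} introduced bigraded notions of formality, obstructed by Aeppli--Bott--Chern--Massey (ABC--Massey) products of arbitrary length. Placini--Stelzig--Zoller \cite{PSZ24} then found a non-trivial triple product on a blow-up of $\PP^3$, which links weights differing by two. Two questions remain:

\begin{enumerate}
\item Which mixed Hodge structures occur in the homotopy groups of simply connected projective manifolds?
\item Do the longer ABC--Massey products vanish on such manifolds, at least from some length on?
\end{enumerate}
We answer the first question over $\R$, up to Tate twists and passage to substructures: \emph{all of them occur}. The answer to the second question is no.

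First, we study blow-ups along centres of large codimension. In \cite{MS24}, a low-degree model of a blow-up is split into the ambient manifold and a contribution of the centre, and Massey products are carried along the first summand. We exploit the second summand. If the ambient manifold is a product of projective spaces, a torus bundle over the blow-up is, in low degrees, the double suspension of a torus bundle over the centre. This turns cohomology into homotopy. It follows that the cohomology of any pair of quasi-projective varieties embeds, after a twist, in a dual homotopy group of a rational projective manifold (Theorem \ref{thm: rational}).

We then pass to real coefficients. As in the bigraded theory, we treat the holomorphic and antiholomorphic filtrations on an equal footing, and we move one while keeping the other fixed. This shows that Deligne's operators act freely on the space of paths between general points of a curve. Consequently every real mixed Hodge structure occurs (Theorem \ref{thm: real}).

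Finally, we translate back to differential forms. For every $\ell\geq 3$ and every possible drop in bidegree, we obtain a rational projective manifold with a non-trivial $\ell$--fold ABC--Massey product (Theorem \ref{thm: ABC}). Products are meant in the spectral sequence sense of \cite{MS24}, so the input may be a sum of tensors. We make no attempt to keep the dimension small.

\subsection*{Related work}
Magalh\~aes \cite{Ma26} develops an obstruction theory for splitting the mixed Hodge structure on a homotopy type, and relates his second obstruction to triple ABC--Massey products. The quadruple product exhibited in \cite{MS24} and the cyclic product exhibited in \cite{TW26} come from a non-K\"ahler nilmanifold. We know of no earlier non-trivial product of length at least four on a simply connected K\"ahler manifold. In the opposite direction, \cite{Co26} announces that compact hyperk\"ahler manifolds are strongly formal.

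Several of our devices are borrowed. Blow-ups in large codimension are used in this way in \cite{BT00}, \cite{LS08}. The varieties $uv=s$ below are the suspensions of \cite{KZ99}, and Lemma \ref{lem: uv} is modelled on Hochster's formula in toric topology \cite{BP15}. Treating $z$ and $\bar z$ as independent variables is familiar from single-valued polylogarithms \cite{Br04}. The real mixed Hodge structure on the paths of a curve is described in detail by Goncharov \cite{Go19}.

\section{Preliminaries}

Varieties are quasi-projective over $\C$, and cohomology has rational coefficients unless stated otherwise. For a smooth simply connected variety $X$ we write $\pi^m(X)=\operatorname{Hom}(\pi_m(X),\Q)$. By \cite{Mo78}, \cite{Ha87a}, this space carries a functorial mixed Hodge structure, and the dual Hurewicz map $H^m(X)\to\pi^m(X)$ is a morphism of mixed Hodge structures. A \textbf{torus bundle} is a fibre product of complements of zero sections in algebraic line bundles.

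\subsection{Deligne's operators}\label{sec: delta}
A complex mixed Hodge structure is a finite-dimensional complex vector space with filtrations $W,F,F'$ such that $F$ and $F'$ are $w$-opposed on each $\Gr^W_w$. A real mixed Hodge structure gives one, with $F'=\Fb$.

Let $G=\bigoplus G^{p,q}$ be finite-dimensional, with its split filtrations $W,F_0,F_0'$. Let $N$ be the group of automorphisms of $(G,W)$ inducing the identity on $\Gr^W$. Its Lie algebra is spanned by the endomorphisms of bidegree $(i,j)$ with $i+j<0$. The three cases $i\geq0$, $j\geq 0$ and $i,j<0$ define subgroups $N_F$, $N_{F'}$ and $N_-$, of which the first two are the stabilizers of $F_0$ and $F_0'$. Solving weight by weight, one sees that multiplication
\[
N_{F'}\times N_-\times N_F\longrightarrow N
\]
is an isomorphism of varieties. Denote the projection to the middle factor by $\hat\delta\colon N\to N_-$.

Any pair of filtrations inducing $F_0,F'_0$ on $\Gr^W$ has the form $(hF_0,h'F_0')$ with $h,h'\in N$. The element $\delta=\hat\delta(h'^{-1}h)$ is a regular function of the pair, and the corresponding mixed Hodge structure is isomorphic to $(G,W,\delta F_0,F_0')$.

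\begin{prop}[Deligne \cite{De94}]\label{prop: Deligne}
This construction gives an equivalence of tensor categories between complex mixed Hodge structures and pairs $(G,\delta)$ with $\delta\in N_-$.
\end{prop}

Write $\delta=1+\sum_{a,b\geq1}\delta_{a,b}$, with $\delta_{a,b}$ of bidegree $(-a,-b)$. Complex mixed Hodge structures are thus the finite-dimensional bigraded modules over the free associative algebra
\[
\cR=\C\langle \delta_{a,b}: a,b\geq 1\rangle .
\]
We denote by $\cR_n$ the quotient of $\cR$ by its elements of weight less than $-n$.

\subsection{The Schweitzer complex}
Let $A$ be a bounded double complex, with Hodge filtration $F$ and conjugate filtration $\Fb$. The Schweitzer complex $S_{p,q}(A)$ of \cite{Sc07} has in degree $k$ the space
\[
\bigoplus_{\substack{r+s=k\\ r<p,\ s<q}}A^{r,s}\quad (k\leq p+q-2),\qquad\qquad
\bigoplus_{\substack{r+s=k+1\\ r\geq p,\ s\geq q}}A^{r,s}\quad (k\geq p+q-1).
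\]
The differential is induced by $d$ on either half, and the halves are joined by $\del\delbar\colon A^{p-1,q-1}\to A^{p,q}$. In degree $p+q-1$ the cohomology is the Bott--Chern group $H^{p,q}_{BC}(A)$.

We will apply $S_{p,q}$ termwise to complexes of double complexes $C=(C_0\leftarrow\dots\leftarrow C_n)$. In total complexes, degree $k$ of $C_j$ is placed in degree $k-j$. We write $C_{\leq j}$ for the subcomplex formed by $C_0,\dots,C_j$.

\begin{lem}\label{lem: Schweitzer}
Suppose that $C$ has a real structure and that each $C_j$ is a direct sum of squares and finitely many dots, i.e.\ it satisfies the $\del\delbar$-lemma and has finite-dimensional cohomology.
\begin{enumerate}
\item $H^m(\Tot C)$ is a real mixed Hodge structure with weights in $[m,m+n]$. Its piece $\Gr^W_{m+j}$ is the homology at the $j$-th place of the complex $H^{m+j}(C_\bullet)$.
\item A closed element $\eta\in C_0^{r,s}$ with $r<p$ and $s<q$ is exact in $\Tot S_{p,q}(C)$ if and only if its class in $H^{r+s}(\Tot C)$ lies in $F^p+\Fb^q$.
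\end{enumerate}
\end{lem}

\begin{proof}
Filtered by the $C_{\leq j}$ and by $F$, the complex $\Tot C$ is a real mixed Hodge complex. Its weight spectral sequence degenerates at $E_2$, which gives (1); see \cite[8.1.9]{De74}.

For (2), consider the cone of $F^pA\oplus \Fb^qA\to A$, with differential
\[
(h,f,g)\mapsto(dh+f+g,-df,-dg).
\]
Define a map $\psi$ from this cone to $S_{p,q}(A)$ as follows. In degrees $k\leq p+q-2$, project $h$ to $A/(F^p+\Fb^q)$. In degrees $k\geq p+q-1$, put
\[
\psi(h,f,g)=(-1)^{k-p-q+1}\Big(\del h^{p-1,k-p+1}+\sum_{r\geq p}g^{r,k+1-r}\Big).
\]
A direct check shows that $\psi$ is a chain map, natural in $A$. It maps the subcomplex $\{(0,-w,w): w\in F^p\cap\Fb^q\}$ isomorphically onto the upper half of $S_{p,q}(A)$. On the quotients it induces the quasi-isomorphism from the cone of the inclusion $F^p+\Fb^q\subseteq A$ to $A/(F^p+\Fb^q)$. So $\psi$ is a quasi-isomorphism.

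Hence $\Tot S_{p,q}(C)$ is quasi-isomorphic to the cone of $F^p\Tot C\oplus\Fb^q\Tot C\to \Tot C$, with $\eta$ corresponding to $(\eta,0,0)$. The long exact sequence of this cone gives (2).
\end{proof}

\section{Homotopy groups under blow-ups}

\subsection{From pairs to torus bundles}
Let $Z$ be a smooth connected variety. Let $D_1,\dots,D_r$, with $r\geq1$, be smooth divisors, possibly disconnected or empty, any number of which meet transversally. We put $D=\bigcup D_i$ and call $(Z,D)$ a \textbf{transverse pair of rank $r$}. With $s_i$ the canonical section of $\cO(D_i)$, set
\[
Z^\dagger=\{(x,u,v) : x\in Z,\ u_i\in\C,\ v_i\in\cO(D_i)_x,\ u_iv_i=s_i(x)\text{ for }1\leq i\leq r\}.
\]
By transversality $Z^\dagger$ is smooth. It contains $Z\times(\C^*)^r$ as the dense open set where all $u_i\neq0$.

\begin{lem}\label{lem: uv}
The mixed Hodge structure $H^k(Z,D)(-r)$ is a direct summand of $H^{k+r}(Z^\dagger)$.
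\end{lem}

\begin{proof}
We use the derived category of mixed Hodge modules \cite{Sa90}, which recovers Deligne's mixed Hodge structures \cite{Sa00}. Let $f\colon Z^\dagger\to Z$ be the projection. For $I\subseteq\{1,\dots,r\}$, let $j_I$ be the inclusion of $U_I=Z\setminus\bigcup_{i\in I}D_i$.

Over $U_I$, the functions $u_i$ with $i\in I$ define a morphism to $(\C^*)^I$. Pulling back the top K\"unneth summand of its cohomology gives a morphism $\Q(-|I|)[-|I|]\to j_I^*Rf_*\Q$. By adjunction we obtain
\[
\bigoplus_I j_{I!}\Q(-|I|)[-|I|]\longrightarrow Rf_*\Q .
\]
Let $x\in Z$ and $J=\{i: x\notin D_i\}$. Near $x$, the $s_i$ with $i\notin J$ are part of a coordinate system. The preimage of a small polydisc is therefore the product of $(\C^*)^J$, with coordinates $(u_i)_{i\in J}$, with a polydisc and with contractible sets $\{|u_iv_i|<\varepsilon\}$. The summands on the left with non-zero stalk at $x$ are those with $I\subseteq J$. So the morphism is an isomorphism on stalks, and hence an isomorphism. Now take cohomology and the summand $I=\{1,\dots,r\}$.
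\end{proof}

\begin{lem}\label{lem: retract}
If $Z$ is projective, then $Z^\dagger$ is an algebraic retract of a torus bundle over a connected projective manifold.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be affine coordinates on the factors of $(\PP^1)^r$. The submanifolds $\{s_i=t_i=0\}$ of $Z\times(\PP^1)^r$ meet transversally, so the fibre product $Y$ of their blow-ups is a connected projective manifold. Let $E_i$ be the exceptional divisors, and let $P\to Y$ be the torus bundle of the $\cO(E_i)$.

On $P$ the bundle $\cO(E_i)$ is tautologically trivial, so its canonical section becomes a function $u_i$. Since $s_i$ vanishes on $E_i$, the quotient $v_i=s_i/u_i$ is regular. This defines a morphism $P\to Z^\dagger$.

Conversely, map $Z^\dagger$ to $Z\times(\PP^1)^r$ by $t_i=u_i$. The ideal $(s_i,t_i)$ pulls back to the invertible ideal $(u_i)$. So the map lifts to $Y$, and $\cO(E_i)$ with its canonical section pulls back to $(\cO,u_i)$. This trivialization lifts the map further to $P$. The composite $Z^\dagger\to P\to Z^\dagger$ preserves $x$ and the $u_i$, so it is the identity.
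\end{proof}

\subsection{From torus bundles to homotopy groups}

\begin{prop}\label{prop: blow-up}
Let $P\to Y$ be a torus bundle over a connected projective manifold, and let $m\geq3$. There are a blow-up $X$ of a product of projective spaces along a smooth centre, and a torus bundle $Q\to X$, such that
\[
H^{m-2}(P)(-1)\cong H^m(Q)\longrightarrow\pi^m(Q)\cong\pi^m(X)
\]
is an injective morphism of mixed Hodge structures.
\end{prop}

\begin{proof}
We first pass to very ample bundles. Let $L_1,\dots,L_r$ be the line bundles defining $P$. Choose a very ample $L$ such that all $L\otimes L_i$ are very ample. On $Y'=Y\times\PP^m$, put $L_0'=L\boxtimes\cO(1)$ and $L_i'=L_0'\otimes L_i$. These bundles embed $Y'$ in $B=(\PP^\nu)^{r+1}$ for all large $\nu$.

Let $\hat B=(\C^{\nu+1}\setminus0)^{r+1}$ be the standard torus bundle over $B$, and let $P'$ be its restriction to $Y'$. After a change of basis of the torus, $P'$ is the torus bundle of $L_0'^{-1},L_1,\dots,L_r$. It thus fibres over $P$ with fibre $\C^{m+1}\setminus 0$, and $H^{m-2}(P)\cong H^{m-2}(P')$.

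Let $c$ be the codimension of $Y'$ in $B$. We choose $\nu$ so large that
\[
2\nu\geq\max(m,\dim_\R P')\qquad\text{and}\qquad 2c-2\geq m.
\]
Let $X$ be the blow-up of $B$ along $Y'$, with exceptional divisor $E$. Let $Q\to X$ be the fibre product of the pull-back of $\hat B$ with the torus bundle of $\cO(E)$.

Consider the deformation $u\colon\cD\to\C$ of $\hat B$ to the normal bundle $\mathcal N$ of $P'$; see \cite[Chapter 5]{Fu98}. It is the relative spectrum over $\hat B$ of $\bigoplus_{k\in\mathbb Z}\mathcal I^ku^{-k}$, where $\mathcal I$ is the ideal of $P'$ and $\mathcal I^k=\cO$ for $k\leq0$. The map $u$ is smooth, with $u^{-1}(\C^*)=\hat B\times\C^*$ and $u^{-1}(0)=\mathcal N$.

The zero set of $\mathcal Iu^{-1}$ is a copy of $P'\times\C$, of codimension $c$. By the description of a blow-up as a Proj, its complement is $Q$. So $Q\subseteq\cD$ induces isomorphisms on homotopy and cohomology in degrees at most $m$. The group $\pi_1(\hat B\times\C^*)$ is generated by a meridian of $\mathcal N$, so $\cD$ and $Q$ are simply connected. Since $m\geq3$, we also have $\pi_m(Q)\cong\pi_m(X)$.

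As $\hat B$ is $2\nu$-connected, the outer terms of the Gysin sequence
\[
H^{m-1}(\hat B\times\C^*)\to H^{m-2}(\mathcal N)(-1)\to H^m(\cD)\to H^m(\hat B\times\C^*)
\]
vanish. This gives $H^{m-2}(P)(-1)\cong H^m(Q)$.

It remains to see that $H_m(\cD;\Q)$ is spanned by spheres. The inclusion $P'\to\hat B$ is null-homotopic, because $\dim_\R P'\leq2\nu$. Let $\Delta\subseteq\C$ be the closed unit disc. We glue the inclusion of $P'\times\Delta$ to the map $\operatorname{Cone}(P')\times S^1\to\hat B\times\C^*$ given by a null-homotopy, and obtain
\[
\Sigma^2P'=(P'\times\Delta)\cup(\operatorname{Cone}(P')\times S^1)\longrightarrow\cD .
\]
The preimage of $\mathcal N$ is $P'\times 0$, and near it $u$ pulls back to the coordinate on $\Delta$. The composite of $H_m(\Sigma^2P')\to H_m(\cD)$ with the Gysin isomorphism $H_m(\cD)\cong H_{m-2}(P')$ is therefore the suspension isomorphism. So $H_m(\Sigma^2P')\to H_m(\cD)$ is onto. A double suspension is rationally a wedge of spheres, and the claim follows.
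\end{proof}

Combining Lemmas \ref{lem: uv} and \ref{lem: retract} with Proposition \ref{prop: blow-up}, we obtain:

\begin{cor}\label{cor: pairs}
Let $(Z,D)$ be a transverse pair of rank $r$ with $Z$ projective, let $k\geq0$, and put $m=k+r+2$. There are $X$ and $Q$ as in Proposition \ref{prop: blow-up}, with injective morphisms of mixed Hodge structures
\[
H^k(Z,D)(-r-1)\hookrightarrow H^m(Q)\hookrightarrow\pi^m(X).
\]
\end{cor}

\begin{thm}\label{thm: rational}
Let $M$ be a quasi-projective variety, $M'\subseteq M$ a closed subvariety, and $k\geq0$. There are a blow-up $X$ of a product of projective spaces along a smooth centre, and integers $m,e$, such that $H^k(M,M')(-e)$ is a mixed Hodge substructure of $\pi^m(X)$.
\end{thm}

\begin{proof}
By Jouanolou's device \cite{Jo73} we may assume that $M$ is closed in some $\C^\nu$. Put
\[
M''=(M\times0)\cup(M'\times\C)\cup(\C^\nu\times1)\subseteq\C^{\nu+1}.
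\]
Excision and homotopy invariance give
\[
H^k(M,M')\cong H^k(M'',\C^\nu\times1)\cong H^{k+1}(\C^{\nu+1},M'').
\]
By resolution of singularities, this is $H^{k+1}(Z\setminus D',D''\setminus D')$ for some projective manifold $Z$. Here $D'$ and $D''$ have no common component, and $D'\cup D''$ is a simple normal crossing divisor.

By Verdier duality, the dual of this group is a Tate twist of a cohomology group of the transverse pair $(Z\setminus D'',D'\setminus D'')$. By Lemma \ref{lem: uv}, it is thus a direct summand of a twisted cohomology group of a smooth connected variety $U$. Dualizing again, a twist of $H^k(M,M')$ is a direct summand of some $H^j_c(U)$. Finally, $H_c^j(U)=H^j(\overline U,\overline U\setminus U)$ for a projective simple normal crossing compactification $\overline U$, and Corollary \ref{cor: pairs} applies.
\end{proof}

\begin{ex}
For $0<|t|<1$, let $M=\C^k\setminus\{tx_1\cdots x_k=1\}$, and let $M'$ be the locus where some $x_i$ equals $0$ or $1$. The polylogarithm
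\[
\operatorname{Li}_k(t)=\int_{[0,1]^k}\frac{t\,dx_1\cdots dx_k}{1-tx_1\cdots x_k}
\]
is a period of $H^k(M,M')$. So the polylogarithmic extensions of every weight appear in homotopy groups of rational projective manifolds.
\end{ex}

\begin{rem}
One cannot realize all rational mixed Hodge structures. The pieces $\Gr^W\pi^m(X)$ are subquotients of tensor powers of $H^*(X)$, and Griffiths transversality excludes most Hodge structures from the cohomology of varieties. We now show that no restriction remains over $\R$.
\end{rem}

\section{Real mixed Hodge structures and paths on a curve}

Fix a smooth projective curve $C$ of genus two, a point $o\in C$, and $n\geq1$. For $z\in C$, let $\Pi_z$ be the vector space spanned by the homotopy classes of paths from $o$ to $z$, taken modulo $J^{n+1}$. Here $J$ is the augmentation ideal of the group algebra of $\pi_1(C,z)$. We use three known facts.

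\begin{enumerate}
\item[(P1)] The $\Pi_z$ form a variation of mixed Hodge structure over $C$. The monodromy is given by composition of paths, and $W_{-i}\Pi_z=J^i\Pi_z$. See \cite{Ha87b}, \cite{HZ87}.
\item[(P2)] Independently of $z$, the bigraded space $G=\Gr^W\Pi_z\otimes\C$ is the part of weight at least $-n$ of the graded algebra of the complex group algebra, namely
\[
\mathcal U=\C\langle x_1,x_2,y_1,y_2\rangle/([x_1,y_1]+[x_2,y_2]).
\]
The $x_i$ have type $(-1,0)$ and the $y_i$ have type $(0,-1)$. See \cite{Ha87b}.
\item[(P3)] For $z\neq o$ there is an isomorphism of mixed Hodge structures $\Pi_z^\vee\cong H^n(C^n,D_z)$, where
\[
D_z=\{c_1=o\}\cup\{c_1=c_2\}\cup\dots\cup\{c_{n-1}=c_n\}\cup\{c_n=z\}.
\]
This is Beilinson's theorem; see \cite[\S4]{Go01}, \cite[\S3]{DG05}.
\end{enumerate}

\begin{defi}
An element $\delta\in N_-$ is \textbf{free} if, for all $(p,q)$ with $p+q\geq-n$, the map
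\[
\bigoplus_{a,b\geq1}G^{p+a,q+b}\longrightarrow G^{p,q},\qquad (g_{a,b})\longmapsto\sum\delta_{a,b}\,g_{a,b}
\]
is injective.
\end{defi}

This is a Zariski open condition. It is unaffected by rescaling the $\delta_{a,b}$.

\begin{prop}\label{prop: free}
For $z$ in a dense open subset of $C$, the operator $\delta$ of $\Pi_z$ is free. For such $z$, the module $\cR_n$ is a direct summand of the complex mixed Hodge structure $\Pi_z\otimes\C$.
\end{prop}

\begin{proof}
We begin by exhibiting one free element. The algebra $\mathcal U$ is the enveloping algebra of the Lie algebra $\mathfrak p$ with the same presentation. The subalgebra of $\mathfrak p$ generated by $x_1,y_1$ is free, since $x_2\mapsto x_1$, $y_2\mapsto-y_1$ defines a map to the free Lie algebra on $x_1,y_1$. By Lazard elimination \cite[Theorem 0.6]{Re93}, applied twice, the elements
\[
\sigma_{a,b}=\ad(y_1)^{b-1}\ad(x_1)^a(y_1),\qquad a,b\geq1,
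\]
freely generate a Lie subalgebra $\mathfrak s$. Note that $\sigma_{a,b}$ has type $(-a,-b)$.

Write $\exp(\sum\sigma_{a,b})=1+\sum\epsilon_{a,b}$. Each $\epsilon_{a,b}$ differs from $\sigma_{a,b}$ by products of at least two of the $\sigma$'s. So the $\epsilon_{a,b}$ also freely generate the enveloping algebra of $\mathfrak s$. By Poincar\'e--Birkhoff--Witt, $\mathcal U$ is a free left module over this algebra. Therefore left multiplication $\epsilon$ by $\exp(\sum\sigma_{a,b})$ is a free element of $N_-$.

Next we approximate $\epsilon$ using monodromy. Fix $z_0\in C$, and identify $\Pi_{z_0}\otimes\C$ with $G$ by splitting $W$. Write its filtrations as $F=hF_0$ and $\Fb=h'F_0'$. Let $\Gamma\subseteq N$ be the Zariski closure of the monodromy group. It is unipotent, and its Lie algebra contains the logarithms of all monodromy operators. Taking linear combinations and brackets of these, we find $\tilde\sigma_{a,b}\in\operatorname{Lie}\Gamma$ which equals left multiplication by $\sigma_{a,b}$ up to terms lowering the weight by more than $a+b$. Put
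\[
g_t=\exp\Big(\sum t^{a+b}\tilde\sigma_{a,b}\Big)\in\Gamma .
\]
Let $\lambda_t$ be the automorphism of $N$ that multiplies a component lowering the weight by $w$ by $t^{-w}$. It commutes with $\hat\delta$ and preserves freeness. As $t\to\infty$, we have $\lambda_t(h'^{-1}g_th)\to\epsilon$. So the operator $\hat\delta(h'^{-1}g_th)$ of the pair $(g_tF,\Fb)$ is free for large $t$. By Zariski density, there is a monodromy operator $\gamma$ for which the operator of $(\gamma F,\Fb)$ is free.

Now trivialize the local system $\Pi$ on the universal cover $\tilde C$. For $z,z'\in\tilde C$, the filtrations $F_z$ and $\Fb_{z'}$ induce $F_0$ and $F_0'$ on $G$. The operator $\delta(z,z')$ of this pair is holomorphic in $z$ and antiholomorphic in $z'$. We have just shown that it is free at a pair of lifts of $z_0$. Thus freeness fails only on a proper analytic subset of the connected complex manifold $\tilde C\times\overline{\tilde C}$. The diagonal is totally real of maximal dimension, so this subset contains no open part of it. This proves the first assertion.

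If $\delta$ is free, choose a bigraded complement $G'$ to $\sum\delta_{a,b}G$ in $G$. By induction on the weight, $G$ is the free module $\cR\otimes G'$ modulo its elements of weight less than $-n$. The line $G^{0,0}$ lies in $G'$ and generates a direct summand isomorphic to $\cR_n$.
\end{proof}

\begin{thm}\label{thm: real}
Let $V$ be any real mixed Hodge structure. There are a blow-up $X$ of a product of projective spaces along a smooth centre, and integers $m,e$, such that $V(-e)$ is a real mixed Hodge substructure of $\pi^m(X)\otimes\R$.
\end{thm}

\begin{proof}
After a twist, we may assume that all Hodge types $(p,q)$ of $V$ have $p,q\geq1$. Choose $n\geq1$ such that the weights of $V$ lie in an interval of length $n$, and choose $z\neq o$ as in Proposition \ref{prop: free}.

The action map $\cR_n\otimes\Gr^WV_\C^\vee\to V_\C^\vee$ is a surjective morphism of complex mixed Hodge structures, where the second tensor factor has $\delta=1$. Dualizing and using Proposition \ref{prop: free}, we obtain an injection
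\[
\varphi\colon V_\C\longrightarrow\Pi_z^\vee\otimes\Gr^WV_\C .
\]
The conjugate of $\varphi$ is also a morphism. So $\varphi=\varphi_1+i\varphi_2$ with $\varphi_1,\varphi_2$ real morphisms, and $(\varphi_1,\varphi_2)$ embeds $V$ in $\Pi_z^\vee\otimes(\Gr^WV)^{\oplus2}$.

The structure $O=H^1(C,\{o,z\};\R)$ has weights $0$ and $1$. It therefore has $\delta=1$ and splits as $\R\oplus H^1(C;\R)$. For $p,q\geq1$, the Hodge number $h^{p,q}$ of $O^{\otimes j}$ is at least $\binom{j}{p+q}$. Split real Hodge structures are classified by their Hodge numbers, so $(\Gr^WV)^{\oplus2}$ embeds in $O^{\otimes j}$ for large $j$.

Hence $V$ embeds in $\Pi_z^\vee\otimes O^{\otimes j}$. By (P3) and the K\"unneth formula, this is contained in the real cohomology in degree $n+j$ of the transverse pair $(C^n,D_z)\times(C,\{o,z\})^j$. We conclude by Corollary \ref{cor: pairs}.
\end{proof}

\begin{cor}
No non-zero noncommutative polynomial in the $\delta_{a,b}$ vanishes on the homotopy groups of all rational projective manifolds.
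\end{cor}

\begin{proof}
Such a polynomial acts non-trivially on $\cR_n$ for large $n$. Apply Theorem \ref{thm: real} to the sum of $\cR_n$ and its conjugate, with its natural real structure.
\end{proof}

\section{Higher products on projective manifolds}

We recall the definition from \cite[\S3.1]{MS24}. Let $A$ be the algebra of forms on a pointed complex manifold, and let $A^+$ be its augmentation ideal. Fix $\ell\geq3$. For $0\leq j\leq\ell-1$, put
\[
\cB_j=\bigoplus_{\tau\subseteq\{1,\dots,\ell-1\},\ |\tau|=j}(A^+)^{\otimes(j+1)} .
\]
These form a complex of double complexes, with differential
\[
(\alpha_0\otimes\dots\otimes\alpha_j)_\tau\longmapsto\sum_{i=0}^{j-1}(-1)^i(\alpha_0\otimes\dots\otimes\alpha_i\alpha_{i+1}\otimes\dots\otimes\alpha_j)_{\tau_i}.
\]
Here $\tau_i$ is obtained from $\tau$ by omitting its $(i+1)$-st element.

An \textbf{$\ell$--fold ABC--Massey product} is an element in the image of the longest differential $d_{\ell-1}$ of the spectral sequence of $S_{p,q}(\cB)$, filtered by $j$. Thus a cocycle of $S_{p,q}(A^+)$ represents a non-trivial $\ell$--fold product precisely if it is exact in $\Tot S_{p,q}(\cB)$ but not in $\Tot S_{p,q}(\cB_{\leq\ell-2})$. If the cocycle has degree $p+q-\ell+1$, the input of the product lies in $H_{BC}^{p,q}((A^+)^{\otimes\ell})$.

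To relate these products to the previous sections, we need a model for torus bundles. Let $Q\to X$ be the torus bundle of Hermitian line bundles $L_1,\dots,L_s$ over a projective manifold. Let $\rho_i$ be the logarithm of the squared norm of the $i$-th tautological vector, and put $\theta_i=\frac1{2\pi\sqrt{-1}}\del\rho_i$. Then $\gamma_i=d\theta_i$ descends to a closed real $(1,1)$-form on $X$.

Let $w_1,\dots,w_s$ be real symbols of bidegree $(1,1)$. Consider the Koszul complex $K_j=A\otimes\Lambda^j\langle w_1,\dots,w_s\rangle$, with differential
\[
\alpha\, w_{i_1}\cdots w_{i_j}\longmapsto\sum_k(-1)^{k-1}\alpha\gamma_{i_k}\,w_{i_1}\cdots\widehat{w_{i_k}}\cdots w_{i_j}.
\]

\begin{lem}\label{lem: Koszul}
There is an isomorphism of real mixed Hodge structures $H^*(\Tot K)\cong H^*(Q)$, compatible with the maps from $H^*(X)$.
\end{lem}

\begin{proof}
The substitution $w_i\mapsto\theta_i$ is the usual quasi-isomorphism from the Koszul model of a principal torus bundle to its forms. Let $\overline Q$ be the fibre product of the bundles $\PP(\cO\oplus L_i)$. On $\overline Q$, the form $\theta_i$ has type $(1,0)$ and a simple logarithmic pole along the boundary. So the substitution preserves the Hodge and weight filtrations.

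Since $\theta_i-\bar\theta_i=\frac1{2\pi\sqrt{-1}}d\rho_i$, the assignment $w_i\mapsto\bar\theta_i+\frac1{2\pi\sqrt{-1}}d(t\rho_i)$, for $t\in[0,1]$, is a homotopy between the substitution and its conjugate. The induced map on cohomology is thus real. It is a bijective morphism of mixed Hodge structures, and hence an isomorphism.
\end{proof}

\begin{thm}\label{thm: ABC}
Let $a,b\geq1$, and put $n=a+b$ and $\ell=n+1$. There is a blow-up $X$ of a product of projective spaces along a smooth centre which carries, for every base point, a non-trivial $\ell$--fold ABC--Massey product. Its input is a Bott--Chern class of bidegree $(p,q)=(\ell+a,\ell+b)$, and it is represented by a closed form of bidegree $(\ell,\ell)$.
\end{thm}

\begin{proof}
Choose $z\neq o$ as in Proposition \ref{prop: free}. The words other than $1$ and $\delta_{a,b}$ span a submodule of $\cR_n$. Dualizing the quotient, we find in $\Pi_z^\vee\otimes\C$ a two-dimensional substructure $E_0$, with types $(0,0)$ and $(a,b)$ and with $\delta\neq1$.

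The divisor $D_z\subseteq C^n$ has simple normal crossings. Blow up its strata in order of increasing dimension. Components of the total transform belonging to different strata of the same dimension are disjoint. Grouping them by this dimension gives a transverse pair $(Z,D)$ of rank $n$, with $H^n(Z,D)\cong\Pi_z^\vee$.

Let $X$ and $Q$ be given by Corollary \ref{cor: pairs}, with $m=2n+2=2\ell$. By Lemma \ref{lem: Koszul}, the twist $E=E_0(-\ell)$ is a substructure of $H^m(\Tot K)$. Its types are $(\ell,\ell)$ and $(p,q)$, of weights $m$ and $m+n$.

By Lemma \ref{lem: Schweitzer}(1), the line $W_mE$ comes from $H^m(X)$. It is therefore spanned by the class of a closed form $\eta\in A^{\ell,\ell}$. This class has non-zero image in $\pi^m(X)\otimes\C$, so it is indecomposable in $H^*(X)$. The form $\eta$ has degree $p+q-\ell+1$, and we claim that it represents the required product.

We first show that $\eta$ is exact in $\Tot S_{p,q}(\cB)$. By Lemma \ref{lem: Schweitzer}(1), the morphism
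\[
H^m(\Tot K_{\leq n})\longrightarrow H^m(\Tot K)
\]
is bijective on $\Gr^W_w$ for $w<m+n$, and surjective for $w=m+n$. View both sides as $\cR$-modules. The module $E$ is generated by an element of type $(p,q)$, and any preimage of the same type generates a submodule mapping isomorphically onto $E$. So we may regard $E$ as a substructure of $H^m(\Tot K_{\leq n})$ containing $[\eta]$. Since $\delta\neq1$ on $E$, the lines $F^pE$ and $\Fb^qE$ are distinct. Thus
\[
[\eta]\in F^p+\Fb^q\quad\text{in }H^m(\Tot K_{\leq n}).
\]
Let $K^+\subseteq K_{\leq n}$ be the subcomplex obtained by replacing $A$ with $A^+$. The total complexes agree in degrees greater than $n$, and $m-1>n$. So the same relation holds in $H^m(\Tot K^+)$.

For $0\leq j\leq n$, let $\tau^j$ consist of the $j$ largest elements of $\{1,\dots,n\}$. Define $\kappa\colon K^+_j\to\cB_j$ by
\[
\kappa(\alpha\,w_{i_1}\cdots w_{i_j})=\sum_{\pi\in\mathfrak S_j}\operatorname{sgn}(\pi)\,(\alpha\otimes\gamma_{i_{\pi(1)}}\otimes\dots\otimes\gamma_{i_{\pi(j)}})_{\tau^j}.
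\]
This is a map of double complexes, because the $\gamma_i$ are closed of type $(1,1)$. In the differential of $\cB$, the term $i=0$ reproduces the Koszul differential. The terms with $i\geq1$ cancel in pairs, because the $\gamma_i$ commute. So $\kappa$ is a map of complexes, and it is the identity on $A^+$. Hence $[\eta]\in F^p+\Fb^q$ in $H^m(\Tot\cB)$. The tensor powers of $A^+$ are sums of squares and finitely many dots, so Lemma \ref{lem: Schweitzer}(2) gives exactness.

Now suppose that $\eta$ were exact in $\Tot S_{p,q}(\cB_{\leq\ell-2})$. By Lemma \ref{lem: Schweitzer}(2), we could write $[\eta]=f+g$ in $H^m(\Tot\cB_{\leq\ell-2})$, with $f\in F^p$ and $g\in\Fb^q$. The weights of this space lie between $m$ and $m+\ell-2=p+q-1$.

If $f,g\in W_w$ with $m<w<p+q$, their images in $\Gr^W_w$ are opposite and so lie in $F^p\cap\Fb^q=0$. Descending on $w$, we get $f,g\in W_m$, which is pure. There $[\eta]$ has type $(\ell,\ell)$, with $\ell<p$ and $\ell<q$, so $[\eta]=0$. But by Lemma \ref{lem: Schweitzer}(1), $W_m$ is the quotient of $H^m(X)$ by its decomposable elements. This contradicts the indecomposability of $\eta$.
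\end{proof}

\begin{rem}
Suppose an $\ell$--fold product has a Bott--Chern class of bidegree $(p,q)$ as input. Its output has components of bidegree $(p-a,q-b)$ with $a,b\geq1$ and $a+b=\ell-1$. So Theorem \ref{thm: ABC} realizes every drop in bidegree that the definition allows.
\end{rem}

Our construction gives no control over the shorter products on $X$, which suggests the following.

\begin{question}
Given $\ell\geq4$, is there a simply connected projective manifold on which all ABC--Massey products of length less than $\ell$ that cross from the upper to the lower half of the Schweitzer complex vanish, while one of length $\ell$ does not?
\end{question}

\end{document}
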